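\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{question}[theorem]{\bf Question}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\eop}{\hfill$\blacksquare$\bigskip}

\begin{document}
\title{\Large Ramsey numbers of 3-uniform expansions of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haxell et al.\ found the asymptotic value of the 2-color Ramsey number of 3-uniform loose cycles, and Omidi and Shahsiah found the exact values for loose paths and cycles. These hypergraphs are the simplest expansions, where the expansion $G^+$ of a multigraph $G$ is obtained by adding a new vertex to each edge. Here we treat arbitrary multigraphs with $m$ edges and maximum degree $o(\sqrt{m/\log m})$. When the average degree tends to infinity, we prove that
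$R(G^+,G^+)\le(1+o(1))\max\{m,2\sigma(G)\}$,
where $\sigma$ is the crosscut number of Frankl and F\"uredi. The bound is attained by all 4-colorable graphs, and by random graphs and random multipartite graphs in a wide range of densities. In particular, the Ramsey number is asymptotic to the order of $G^+$ for every 4-colorable $G$, and this fails for five colors. When $G$ has an almost independent minimum vertex cover, we prove, for any average degree, that $R(G^+,G^+)=(1+o(1))(|G^+|+\tau(G))$. This contains the theorem of Haxell et al. The exponent $1/2$ in the degree condition is best possible. The proofs use Brouwer's fixed point theorem and no regularity lemma.
\end{abstract}

\section{\normalsize Introduction}

In this paper a {\it graph} has no loops and no isolated vertices, but it may have multiple edges unless it is called {\it simple}. Edges and degrees are counted with multiplicity. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$. The {\it expansion} $G^+$ is the 3-uniform hypergraph obtained by adding to each edge of $G$ a new vertex of its own, so that $|G^+|=|G|+\|G\|$. Up to isolated vertices, the expansions are exactly the 3-uniform hypergraphs in which every edge has a vertex of degree one. The expansions of the path and the cycle with $n$ edges are the {\it loose path} $\mathcal P^3_n$ and the {\it loose cycle} $\mathcal C^3_n$, and $K_t^+$ is the {\it hedgehog}. Let $\tau(G)$ be the minimum size of a vertex cover of $G$, and let
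\[
\sigma(G)=\min\{|I|+\|G-I\| : I \text{ is an independent set of } G\}.
\]
This is the {\it crosscut number} of $G^+$, that is, the minimum size of a set meeting every edge of $G^+$ exactly once. It comes from the study of Tur\'an numbers \cite{FF,KMV}. The {\it Ramsey number} $R(G^+,F^+)$ is the least $N$ for which every red-blue coloring of the triples of an $N$-set yields a red $G^+$ or a blue $F^+$.

\medskip
The Ramsey numbers of graphs of bounded maximum degree are linear in their orders \cite{CRST}. The same holds for bounded degeneracy \cite{Lee}, as Burr and Erd\H os \cite{BE} had conjectured. Linear bounds are also known for hypergraphs of bounded maximum degree \cite{CFS,CFKO,NORS} and of bounded skeletal degeneracy \cite{FSSTZ}. The constants in all these results grow at least exponentially with the degree or the degeneracy, and the true constant is known only for special families.

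Among hypergraphs, loose paths and cycles form the best understood family. Haxell et al.\ \cite{Haxell} proved with the regularity method that $R(\mathcal C^3_n,\mathcal C^3_n)$ is asymptotic to $5n/2$, and this was extended to higher uniformities in \cite{GSS}. Omidi and Shahsiah then settled a question of Gy\'arf\'as and Raeisi \cite{GR} as follows.

\begin{theorem}\label{OS}{\rm\cite{OS}}
If $n\ge m\ge 3$, then
\[
R(\mathcal P^3_n,\mathcal P^3_m)=R(\mathcal P^3_n,\mathcal C^3_m)=R(\mathcal C^3_n,\mathcal C^3_m)+1=2n+\Big\lfloor\frac{m+1}{2}\Big\rfloor .
\]
\end{theorem}

In our notation, this says that $R(G^+,G^+)=|G^+|+\tau(G)-1$ when $G$ is a path or a cycle with at least three edges. Much less is known about other expansions. Dudek and Ruci\'nski \cite{DR} proved that $R(G^+,G^+)\le R(G,G)+2\|G\|-1$ for simple $G$, but $R(G,G)$ can be far larger than $|G^+|$. Conlon, Fox and R\"odl \cite{CFR} showed that the Ramsey number of the hedgehog is polynomial in $t$, and Fox and Li \cite{FL} obtained the bound $O(t^2\log t)$. On the other hand, Allen, Boyadzhiska and Pavez-Sign\'e \cite{ABP} found expansions of multigraphs with $n$ vertices and Ramsey number $\Omega(n^{3/2}/\log n)$. These results suggest the following question.

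\begin{question}\label{Q}
What is the asymptotic value of $R(G^+,G^+)$ for a general graph $G$? In particular, when is it $|G^+|+\tau(G)$?
\end{question}

Our main result (Theorem \ref{main}) is that any two graphs $G$ and $F$ of maximum degree at most $\Delta$ satisfy
\[
R(G^+,F^+)\le(1+\eps)\Big(\max\{\|G\|,\|F\|,\sigma(G)+\sigma(F)\}+2|G|+2|F|\Big)+O_\eps(\Delta^2\log 2\Delta).
\]
Suppose that $G$ has $m$ edges and $\Delta=o(\sqrt{m/\log m})$. Then $R(G^+,G^+)\le(4+o(1))|G^+|$. If also the average degree tends to infinity, the bound becomes $(1+o(1))\max\{m,2\sigma(G)\}$. It follows that $R(G^+,G^+)$ is then asymptotic to $|G^+|$ for {\it every} 4-colorable graph $G$. We also give a coloring which matches the term $\sigma(G)+\sigma(F)$. It shows that the Ramsey number is asymptotic to $2m$ for random graphs and to $\max\{1,2-4/r\}\,m$ for random $r$-partite graphs, for edge probabilities $\log n/n\ll p\ll1/\log n$. So the formula of Theorem \ref{OS} survives asymptotically up to chromatic number four, and no further.

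For bounded average degree, the term $\tau(G)$ is no longer negligible. Under the same condition on $\Delta$, we prove that $R(G^+,G^+)=(1+o(1))(|G^+|+\tau(G))$ whenever some minimum vertex cover of $G$ spans $o(m)$ edges. This covers paths, cycles, grids, hypercubes and all regular bipartite graphs satisfying the degree condition.

All our results are asymptotic. For dense graphs the last term of the main bound dominates, and for the hedgehog we only recover the bound of \cite{FL}. Some such term is needed: expansions of multigraphs of maximum degree $m^{1/2+\theta}$ can have superlinear Ramsey numbers for every $\theta>0$.

The proofs run as follows. We make a fractional plan for a red copy and another for a blue copy, and we record how heavily each plan loads each vertex. Each color then places the vertices of its graph according to the loads of the {\it other} color. Brouwer's theorem gives two plans which are consistent with each other, as in Nash's proof that equilibria exist \cite{Nash}. We show that one of them can be turned into an actual copy.

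\medskip
Section 2 contains the lemmas on plans. Section 3 deals with bipartite and almost bipartite graphs, and Section 4 with arbitrary graphs. The lower bounds involving $\sigma$ and the example with large degrees are given in Section 5.

\medskip
\noindent{\bf Note:} The coloring used for loose cycles in \cite{GR,Haxell} works for all expansions. Take disjoint sets $A$ and $B$ with $|A|=|G^+|-1$ and $|B|=\tau(F)-1$. Color the triples inside $A$ red and all other triples blue. There is no room for a red $G^+$, and $B$ would be a vertex cover of any blue $F^+$. Since $\tau(F^+)=\tau(F)$, we get by symmetry
\begin{equation}\label{lower}
R(G^+,F^+)\ge\max\{|G^+|+\tau(F),\ |F^+|+\tau(G)\}-1 .
\end{equation}
So only upper bounds are proved in Sections 3 and 4. All logarithms are natural.

\section{\normalsize Preliminaries}

The following setting is used in Sections 2--4. Fix $0<\eps<1/100$ and put
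\[
\lambda=1-2\eps,\qquad \delta=\eps/20 .
\]
Let $K$ be large in terms of $\eps$, and let $C$ be large in terms of $K$. Let $G$ and $F$ have maximum degree at most $\Delta$. Let $V$ be a set of $N\ge C\Delta^2\log 2\Delta$ vertices whose triples are colored red and blue, where $N\ge\|G\|,\|F\|$. Put $a=\lceil K\Delta\log N\rceil$. By the choice of $C$, the number $N$ is large and $\Delta a\le N/K$.

We state all definitions for the color red and the graph $G$. The corresponding objects for blue and $F$ carry a prime, and every statement also holds with the colors exchanged.

Suppose that $V(G)$ is partitioned into two or three classes $W_j$, which may be empty. Put
\[
s_j=|W_j|+\lceil\eps N\rceil,\qquad r_j=\lceil s_j/\lambda\rceil,\qquad b=\sum_j r_j\le\frac{|G|+4\eps N}{\lambda}.
\]
We will always have $b\le N$. For a pair $p\subseteq V$, let $\Lambda(p)$ be the set of vertices $z$ such that $p\cup\{z\}$ is a red triple. A red {\it plan} consists of the following data.
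\begin{itemize}
\item For each class, a function $\beta_j:V\to[0,1]$ with sum $s_j$. We require that $\beta=\sum_j\beta_j$ is at most $\lambda$ at every vertex.
\item For each pair $p$, a function $\pi_p:V\to[0,1/a]$ which vanishes outside $\Lambda(p)$. Its sum is $1$ if $|\Lambda(p)|\ge a$, and $0$ otherwise.
\end{itemize}
For $u\in W_j$ let $\nu_u=\beta_j/s_j$. We think of $\nu_u$ as the distribution of the image of $u$, and of $\pi_p$ as the distribution of the third vertex of an edge placed on $p$. The {\it load} of a vertex $z$ is
\[
w(z)=\beta(z)+\ell(z),\qquad\text{where}\qquad
\ell(z)=\sum_{uv\in E(G)}\ \sum_{x\ne y}\nu_u(x)\nu_v(y)\pi_{xy}(z).
\]
The sum of $\beta$ is at most $\lambda b$ and the sum of $\ell$ is at most $\|G\|$. Hence
\begin{equation}\label{markov}
|\{z:w(z)\le\lambda\}|\ge N-\frac{|G^+|+4\eps N}{\lambda}.
\end{equation}
A pair $p$ is {\it safe} if $\pi_p\ne0$ and $w(z)\le1-\eps$ for all $z\in\supp\pi_p$. A pair is {\it available} to an edge $uv$ of $G$ if it has the form $xy$ with $x\in\supp\nu_u$ and $y\in\supp\nu_v$. Our first lemma turns a plan into a copy.

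\begin{lemma}\label{embed}
Suppose that a red plan is given, together with a set $\Gamma$ of at most $12aN$ pairs. If every pair outside $\Gamma$ which is available to some edge of $G$ is safe, then there is a red $G^+$.
\end{lemma}

\pf Regard $\Gamma$ as a graph on $V$. Put $\eta=\eps/20$, $d=24a/(\eta\eps)$ and $k=\lceil\eta^{-1}\log N\rceil$. Let $Z$ be the set of vertices whose degree in $\Gamma$ exceeds $d$. As $K$ and $N$ are large,
\[
|Z|\le\eta\eps N,\qquad \Delta d\le\eta\eps N,\qquad 2k\le\eta\eps N,\qquad 2k\Delta/a\le\eta\eps .
\]

\noindent\textbf{Step 1.} {\it Splitting $V$.} Let $\beta_0=1-\beta\ge2\eps$. Put each $x\in V$, independently, into exactly one of the sets $V_0,V_1,\ldots$, choosing $V_j$ with probability $\beta_j(x)$. Let $\mathcal E$ be the event that $|V_j|\ge s_j-\eta\eps N$ for every $j\ge1$ and that
\begin{equation}\label{mass}
\sum_{z\in V_0}\frac{\pi_p(z)}{\beta_0(z)}\ge1-\eta\qquad\text{for every pair $p$ with $\pi_p\ne0$.}
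\end{equation}
The sum in (\ref{mass}) has mean $1$, and its terms are independent and lie in $[0,1/(\eps a)]$. By Chernoff's inequality, it is less than $1-\eta$ with probability at most $\exp(-\eta^2\eps a/2)\le N^{-3}$. The sizes $|V_j|$ are also concentrated, so $\Pr(\mathcal E)\ge1/2$.

\medskip
\noindent\textbf{Step 2.} {\it Placing $G$.} Fix a partition for which $\mathcal E$ holds. A {\it placement} is an injection $\varphi:V(G)\to V$ which maps each $W_j$ into $V_j\setminus Z$ and maps no edge onto a pair of $\Gamma$. We have
\[
|V_j\setminus Z|\ge s_j-2\eta\eps N\ge|W_j|+\eps N/2,
\]
and the neighbors of a vertex of $G$ forbid at most $\Delta d$ images for it. So a placement can be found greedily. Let $\varphi$ be a uniformly random placement.

Let $\mathcal F$ be the set of placements which take prescribed values at fewer than $2k$ given vertices. Let $u\in W_j$ be another vertex, and let $\mathcal F_x$ consist of the members of $\mathcal F$ with $\varphi(u)=x$. For $\varphi\in\mathcal F_x$ and $y\in V_j\setminus Z$, compose $\varphi$ with the transposition of $x$ and $y$. The result lies in $\mathcal F$ unless one of the following holds:
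\begin{itemize}
\item $y$ is one of the prescribed values;
\item $y$ is adjacent in $\Gamma$ to the image of a neighbor of $u$;
\item $y=\varphi(v)$, and the image of some neighbor of $v$ is adjacent in $\Gamma$ to $x$.
\end{itemize}
These exclude at most $2k+2\Delta d\le3\eta\eps N$ vertices $y$. The result determines $y$, which is the new image of $u$, and so it also determines $\varphi$. Therefore
\[
|\mathcal F|\ge(s_j-5\eta\eps N)|\mathcal F_x|\ge(1-5\eta)s_j|\mathcal F_x| .
\]
We apply this repeatedly and then average over the partition, noting that a vertex $x$ can be the image of $u\in W_j$ only if $x\in V_j$. For $i\le 2k$, distinct $u_1,\ldots,u_i$ and distinct $x_1,\ldots,x_i$, this gives
\begin{equation}\label{spread}
\Pr\big(\mathcal E\text{ holds and }\varphi(u_1)=x_1,\ldots,\varphi(u_i)=x_i\big)\le\frac{\nu_{u_1}(x_1)\cdots\nu_{u_i}(x_i)}{(1-5\eta)^i}.
\end{equation}

\noindent\textbf{Step 3.} {\it Choosing the third vertices.} Fix $z$ with $w(z)\le1-\eps$. Let $Y_z=\sum_{e\in E(G)}\pi_{\varphi(e)}(z)$ if $\mathcal E$ holds, and let $Y_z=0$ otherwise. Expand $Y_z^k$ as a sum over sequences $e_1,\ldots,e_k$ of edges. Call $e_i$ {\it fresh} if it is disjoint from $e_1,\ldots,e_{i-1}$. Bound the factor of each edge which is not fresh by $1/a$, and apply (\ref{spread}) to the ends of the fresh edges. Whatever $e_1,\ldots,e_{i-1}$ are, at most $2k\Delta$ choices of $e_i$ are not fresh. Hence
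\[
\mathbb E\,Y_z^k\le\Big(\frac{\ell(z)}{(1-5\eta)^2}+\frac{2k\Delta}{a}\Big)^k .
\]
Here $\ell(z)=w(z)-1+\beta_0(z)\le(1-20\eta)\beta_0(z)$ and $2k\Delta/a\le\eta\beta_0(z)$. So the expression in parentheses is at most $(1-9\eta)\beta_0(z)$. By Markov's inequality,
\[
\Pr\big(Y_z>(1-\eta)\beta_0(z)\big)\le(1-8\eta)^k\le N^{-2}.
\]
Thus we can fix an outcome in which $\mathcal E$ holds and $Y_z\le(1-\eta)\beta_0(z)$ for all $z$ with $w(z)\le1-\eps$.

Every pair $\varphi(e)$ is available to $e$ and lies outside $\Gamma$, so it is safe. For $e\in E(G)$ and $z\in V_0$, give $(e,z)$ the weight $\pi_{\varphi(e)}(z)/\beta_0(z)$. By (\ref{mass}), each $e$ has total weight at least $1-\eta$. Each $z$ has total weight at most $1-\eta$. By Hall's theorem, we can assign distinct vertices $z_e\in V_0$ to the edges so that every $(e,z_e)$ has positive weight. The triples $\varphi(e)\cup\{z_e\}$ form a red $G^+$. \eop

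A {\it scheme} is a red plan together with a blue plan. Two schemes are {\it close} if, in both colors, their loads differ by at most $\delta/2$ at every vertex. Fix integers $1\le h,h'\le N$, to be specified in each application. Given a scheme, let $\mu$ be the maximum of $\lambda$ and the $h$-th largest red load. For a pair $p$, let $f(p)$ be the $a$-th smallest red load of a vertex in $\Lambda(p)$, with $f(p)=\infty$ if $|\Lambda(p)|<a$.

For $t\in\{0,1,2\}$ and real numbers $\alpha'$ and $\alpha$, let $T_t(\alpha',\alpha)$ be the set of vertices $x$ for which fewer than $3a$ vertices $y\ne x$ satisfy
\[
w'(y)\le\alpha'+(4-t)\delta\qquad\text{and}\qquad f(xy)>\alpha+(4+t)\delta .
\]
Roughly speaking, almost every pair joining such an $x$ to a vertex of blue load at most $\alpha'$ has many red completions of red load at most $\alpha$. We need six sets:
\[
\begin{array}{ll}
L_t=\{z:w(z)\le\lambda+t\delta\},\qquad & M_t=\{z:w(z)\le\mu+t\delta\},\\[3pt]
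P_t=T_t(\lambda,\lambda), & Q_t=T_t(\mu',\lambda),\\[3pt]
S_t=L'_t\cap T_t(\lambda,\mu), & U_t=M'_t\cap T_t(\mu',\mu).
\end{array}
\]
Since $\mu,\mu'\ge\lambda$, we have
\begin{equation}\label{mono}
L_t\subseteq M_t,\qquad Q_t\subseteq P_t,\qquad L'_t\cap P_t\subseteq S_t .
\end{equation}
Also $|M_0|>N-h$. The index $t$ serves only as a tolerance. On passing to a close scheme, each of $\mu$, $\mu'$ and the finite values $f(p)$ changes by at most $\delta/2$. This gives the following fact.
\begin{equation}\label{close}
\parbox{0.85\textwidth}{For $t=0,1$, each of the six sets with index $t$ is contained in the corresponding set with index $t+1$ of any close scheme.}
\end{equation}

The next lemma is the only place where we use that there are two colors. Its counting argument is a variant of one used for hedgehogs in \cite{CFR,FL}.

\begin{lemma}\label{dich}
Every scheme satisfies
\begin{itemize}
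\item[\rm I)] $P_0\cup P'_0=V$,
\item[\rm II)] $L'_0\subseteq S_0\cup Q'_0$,
\item[\rm III)] $M_0\cap M'_0\subseteq U_0\cup U'_0$.
\end{itemize}
\end{lemma}

\pf All three statements follow once we show that $T_0(\alpha',\alpha)\cup T'_0(\alpha,\alpha')=V$ for all $\alpha$ and $\alpha'$. Suppose that $x$ lies in neither set. Then there are sets $Y,Z\subseteq V\setminus\{x\}$ of size $3a$ such that, for all $y\in Y$ and $z\in Z$,
\[
w'(y)\le\alpha'+4\delta<f'(xz)\qquad\text{and}\qquad w(z)\le\alpha+4\delta<f(xy).
\]
So for each $y\in Y$, at most $a-1$ vertices $z\in Z$ make $xyz$ red. Likewise, for each $z\in Z$, at most $a-1$ vertices $y\in Y$ make $xyz$ blue. But there are at least $9a^2-3a>6a(a-1)$ choices of $(y,z)\in Y\times Z$ with $y\ne z$, a contradiction. \eop

A {\it rule} assigns to every scheme pairwise disjoint sets $B_j\subseteq V$ with $|B_j|=r_j$, and pairwise disjoint sets $B'_j\subseteq V$ with $|B'_j|=r'_j$. No continuity is required.

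\begin{lemma}\label{fixed}
For every rule there is a scheme with the following properties in both colors.
\begin{itemize}
\item[\rm I)] If $\pi_p(z)>0$, then $w(z)\le f(p)+\delta$.
\item[\rm II)] Each vertex of $\supp\beta_j$ belongs to the set $B_j$ which the rule assigns to some close scheme.
\end{itemize}
\end{lemma}

\pf For a scheme $\xi$, define a new scheme $\Phi(\xi)$ as follows, in both colors. Let $\beta_j$ be $s_j/r_j$ on $B_j$ and $0$ elsewhere. If $|\Lambda(p)|\ge a$, let $\pi_p$ be uniform on $a$ vertices of $\Lambda(p)$ whose loads in $\xi$ are smallest.

The schemes form a nonempty compact convex set, on which the loads are continuous. So this set has a finite cover by relatively open sets $O_i$, where all members of $O_i$ are close to one scheme $\xi_i$. Let $(\psi_i)$ be a continuous partition of unity subordinate to this cover. By Brouwer's theorem, the map $\xi\mapsto\sum_i\psi_i(\xi)\Phi(\xi_i)$ has a fixed point $\xi$. Thus $\xi$ is a convex combination of schemes $\Phi(\xi_i)$ with $\xi_i$ close to $\xi$, and II follows. If $\pi_p(z)>0$ in $\xi$, then $w(z)\le f(p)$ holds in one of these $\xi_i$. This gives I. \eop

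We call a scheme given by Lemma \ref{fixed} an {\it equilibrium} for the rule. We will combine property II with (\ref{close}) in the following way. Suppose that the rule chooses $B_j$ inside $P_1$ whenever $|P_1|\ge b$, and that $|P_0|\ge b$ in the equilibrium. Then $|P_1|\ge b$ in every close scheme, and hence $\supp\beta_j\subseteq P_2$ in the equilibrium. The same reasoning applies to the other sets and to their intersections.

Call a pair {\it light} if it joins $P_2$ to $L'_2$, or $Q_2$ to $M'_2$. Call it {\it medium} if it joins $S_2$ to $L'_2$, or $U_2$ to $M'_2$. We can now state the criterion used in all our upper bounds.

\begin{corollary}\label{crit}
Let $E^*\subseteq E(G)$ satisfy
\[
h\ge\min\{b+|E^*|/\lambda,\ |E^*|/\delta\}+\eps N .
\]
Suppose that, in some equilibrium, every pair available to an edge outside $E^*$ is light, and every pair available to an edge of $E^*$ is light or medium. Then there is a red $G^+$.
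\end{corollary}

\pf In each of the four sets $T_2(\alpha',\alpha)$ with $\alpha'\in\{\lambda,\mu'\}$ and $\alpha\in\{\lambda,\mu\}$, a vertex has fewer than $3a$ exceptional partners. So there is a set $\Gamma$ of at most $12aN$ pairs, outside which $f(p)\le\lambda+6\delta$ for light pairs and $f(p)\le\mu+6\delta$ for medium pairs. By Lemma \ref{fixed} I, for such a pair $\pi_p$ is nonzero, and it is supported on vertices of load at most $\lambda+7\delta$ or $\mu+7\delta$, respectively.

We claim that $\mu\le\lambda+7\delta$. If not, there is a set $H$ of $h$ vertices whose loads exceed $\lambda+7\delta$. Light pairs outside $\Gamma$ contribute nothing to $\ell$ on $H$. Since $\nu_u\le1/(\eps N)$, the pairs of $\Gamma$ contribute in total at most
\[
\frac{2|\Gamma|\,\|G\|}{(\eps N)^2}\le\frac{24a}{\eps^2}\le\delta\eps N .
\]
The edges of $E^*$ contribute at most $|E^*|$. The sum of $\beta$ over $H$ is at most $\lambda\min\{b,h\}$. Therefore
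\[
(\lambda+7\delta)h<\lambda\min\{b,h\}+|E^*|+\delta\eps N .
\]
This is impossible if $h\ge b+|E^*|/\lambda+\eps N$, and also if $h\ge|E^*|/\delta+\eps N$. The claim follows.

As $\lambda+14\delta\le1-\eps$, all available pairs outside $\Gamma$ are safe. Now apply Lemma \ref{embed}. \eop

In each proof in the next two sections we define a number $N_0$ and find the required monochromatic copy under the assumption $N_0\le(1-50\eps)N$, that is,
\begin{equation}\label{slack}
\lambda N\ge N_0+48\eps N .
\end{equation}
The stated bound then follows by rescaling $\eps$.

\section{\normalsize Ramsey numbers of expansions of almost bipartite graphs}

In this section we show that (\ref{lower}) is asymptotically tight for two large classes of graphs. We begin with bipartite graphs in which one class is a minimum vertex cover. Equivalently, by K\H onig's theorem, some matching covers one class. Every regular bipartite graph has this property.

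\begin{theorem}\label{bip}
For every $\eps>0$ there is $C$ with the following property. Let $G$ and $F$ be bipartite graphs of maximum degree at most $\Delta$, in each of which one class is a minimum vertex cover. Then
\[
R(G^+,F^+)\le(1+\eps)\max\{|G^+|+\tau(F),\ |F^+|+\tau(G)\}+C\Delta^2\log2\Delta .
\]
\end{theorem}

\pf Let $N_0$ be the maximum in the statement. Let $W_1$ and $W_2$ be the classes of $G$, with $|W_1|=\tau(G)$. Put $h=\lceil\eps N\rceil$ and $E^*=\emptyset$. Make the same choices for $F$.

The vertices of $W_2$ lie on distinct edges, so $|G|\le\|G\|+\tau(G)$, and similarly for $F$. Adding these inequalities gives $|G|+|F|\le N_0$. Hence $b+b'\le N$ by (\ref{slack}). Also, by (\ref{markov}) and (\ref{slack}), every scheme has
\[
|L'_0|\ge(\tau(G)+44\eps N)/\lambda\ge r_1 .
\]
We use the following rule in both colors. Choose $B_1$ inside $L'_1$. Then choose $B_2$ disjoint from $B_1$, and inside $P_1$ if $|P_1|\ge b$.

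Take an equilibrium. By Lemma \ref{dich} I, we have $|P_0|\ge b$ or $|P'_0|\ge b'$, and by symmetry we may assume the former. Then $\supp\beta_1\subseteq L'_2$ and $\supp\beta_2\subseteq P_2$. So every available pair is light, and Corollary \ref{crit} gives a red $G^+$. \eop

In the diagonal case we can allow a small proportion of the edges to lie inside the cover.

\begin{theorem}\label{almost}
For every $\eps>0$ there are $\gamma>0$ and $C$ with the following property. If $G$ has maximum degree at most $\Delta$ and a vertex cover $X$ which spans at most $\gamma\|G\|$ edges, then
\[
R(G^+,G^+)\le(1+\eps)(|G^+|+|X|)+C\Delta^2\log2\Delta .
\]
\end{theorem}

\pf Take $F=G$, $\gamma=\delta\eps$, $N_0=|G^+|+|X|$ and $h=h'=\lceil2\eps N\rceil$. Let $E^*$ be the set of edges inside $X$. Then $h\ge|E^*|/\delta+\eps N$. Form $W_3\subseteq X$ by choosing one end of each edge of $E^*$, and let $W_1=X\setminus W_3$ and $W_2=V(G)\setminus X$. We use these classes in both colors.

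We have $r_3\le2\eps N$ and $r_1+r_3\le(|X|+3\eps N)/\lambda$. As in the previous proof, $|G|\le\|G\|+|X|$, so $2|G|\le N_0$. Hence (\ref{markov}) and (\ref{slack}) give, in every scheme,
\begin{equation}\label{sizes3}
|L_0|,\,|L'_0|\ge r_1+2r_3+h\qquad\text{and}\qquad N\ge2b+2h .
\end{equation}
We use the following rule in both colors.
\begin{itemize}
\item If $|Q_1\cap M'_1|\ge r_1+r_3$, choose $B_1$ and $B_3$ inside $Q_1\cap M'_1$. Otherwise choose them inside $L'_1$, with $B_3\subseteq S_1$ if $|S_1|\ge r_3$.
\item Choose $B_2$ inside $M'_1\setminus(B_1\cup B_3)$, and inside $P_1$ as well if $|P_1\cap M'_1|\ge b$.
\end{itemize}
These choices are possible by (\ref{sizes3}), since $|M'_1|>N-h$.

Take an equilibrium. In both colors, all three functions $\beta_j$ are supported in $M'_2$. By Lemma \ref{dich} I and (\ref{sizes3}), we may assume that $|P_0|\ge b+h$. Then $|P_0\cap M'_0|\ge b$. There are two cases.

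\medskip
\noindent\textbf{Case 1.} $|S_0|\ge r_3$.

\medskip
In this case
\[
\supp\beta_1\subseteq L'_2\cup Q_2,\qquad \supp\beta_2\subseteq P_2,\qquad \supp\beta_3\subseteq S_2\cup Q_2 .
\]
An available pair with an end in $Q_2$ is light, because its other end lies in $M'_2$. Consider an available pair with no end in $Q_2$, and recall that $S_2\subseteq L'_2$. If the edge lies outside $E^*$, the pair joins $P_2$ to $L'_2$ and is light. If the edge lies in $E^*$, then it meets $W_3$, so the pair joins $S_2$ to $L'_2$ and is medium. Corollary \ref{crit} gives a red $G^+$.

\medskip
\noindent\textbf{Case 2.} $|S_0|<r_3$.

\medskip
By Lemma \ref{dich} II and (\ref{sizes3}),
\[
|Q'_0\cap M_0|\ge|L'_0|-r_3-h\ge r_1+r_3 .
\]
So $\beta'_1$ and $\beta'_3$ are supported in $Q'_2$. Every edge of $G$ meets $X$, so every pair which is available in the blue plan joins $Q'_2$ to $M_2$ and is light. Corollary \ref{crit} gives a blue $G^+$. \eop

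Together with (\ref{lower}), this yields the following.

\begin{corollary}\label{cor3}
Let $G$ run through graphs with $m\to\infty$ edges and maximum degree $o(\sqrt{m/\log m})$. If some minimum vertex cover of $G$ spans $o(m)$ edges, then
\[
R(G^+,G^+)=(1+o(1))(|G^+|+\tau(G)).
\]
\end{corollary}

A cycle has a minimum vertex cover which spans at most one edge. So Corollary \ref{cor3} contains the theorem of Haxell et al.\ \cite{Haxell}.

\section{\normalsize Ramsey numbers of expansions of arbitrary graphs}

We now drop all assumptions on the structure of the graphs. The next lemma shows that one of the two colors always has a suitable place for a crosscut.

\begin{lemma}\label{options}
Suppose that a scheme satisfies $|L_0|,\,|L'_0|,\,|M_0\cap M'_0|\ge b+b'$. Then, possibly after exchanging the colors, one of the following holds:
\begin{itemize}
\item[\rm I)] $|P_0|\ge b$ and $|S_0|\ge b$,
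\item[\rm II)] $|Q_0|\ge b$ and $|U_0|\ge b$.
\end{itemize}
\end{lemma}

\pf By Lemma \ref{dich} III, we may assume that $|U_0|\ge b$. If $|Q_0|\ge b$, then II holds for red. So let $|Q_0|<b$. Lemma \ref{dich} II, with the colors exchanged, gives $L_0\subseteq S'_0\cup Q_0$. Hence $|S'_0|\ge b'$. If $|P'_0|\ge b'$, then I holds for blue. So let $|P'_0|<b'$. Then $|L'_0\cap P_0|\ge b$ by Lemma \ref{dich} I. By (\ref{mono}) this set is contained in $S_0$, so I holds for red. \eop

The following is our main theorem.

\begin{theorem}\label{main}
For every $\eps>0$ there is $C$ such that any two graphs $G$ and $F$ of maximum degree at most $\Delta$ satisfy
\[
R(G^+,F^+)\le(1+\eps)\Big(\max\{\|G\|,\|F\|,\sigma(G)+\sigma(F)\}+2|G|+2|F|\Big)+C\Delta^2\log2\Delta .
\]
\end{theorem}

\pf Let $N_0$ be the expression in large parentheses. Let $W_1$ be an independent set attaining $\sigma(G)$, and let $W_2=V(G)\setminus W_1$. Let $E^*$ be the set of edges inside $W_2$, so that $|E^*|\le\sigma(G)$. Put
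\[
h=\lceil b+|E^*|/\lambda+\eps N\rceil .
\]
Make the same choices for $F$. By (\ref{slack}),
\[
\frac{\max\{|G^+|,|F^+|\}+4\eps N}{\lambda}+b+b'\le\frac{N_0+12\eps N}{\lambda}\le N
\]
and
\[
h+h'+b+b'\le\frac{N_0+16\eps N}{\lambda}+3\eps N\le N .
\]
In view of (\ref{markov}) and the inequalities $|M_0|>N-h$ and $|M'_0|>N-h'$, every scheme satisfies the hypothesis of Lemma \ref{options}.

We use the following rule in both colors.
\begin{itemize}
\item Choose $B_1$ inside $Q_1$ if $|Q_1|\ge b$. Failing that, choose it inside $P_1$ if $|P_1|\ge b$. Failing that too, choose it arbitrarily.
\item Choose $B_2$ disjoint from $B_1$, and inside $S_1$ if $|S_1|\ge b$. Failing that, choose it inside $U_1$ if $|U_1|\ge b$. Failing that too, choose it arbitrarily.
\end{itemize}
This is possible because $b=r_1+r_2$. Take an equilibrium. By symmetry, we may assume that one of the conclusions of Lemma \ref{options} holds for red.

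\medskip
\noindent\textbf{Case 1.} $|P_0|\ge b$ and $|S_0|\ge b$.

\medskip
Since $Q_1\subseteq P_1$ in every scheme, we get $\supp\beta_1\subseteq P_2$ and $\supp\beta_2\subseteq S_2\subseteq L'_2$. So the pairs available to edges between $W_1$ and $W_2$ are light, and those available to edges of $E^*$ are medium.

\medskip
\noindent\textbf{Case 2.} $|Q_0|\ge b$ and $|U_0|\ge b$.

\medskip
Now $\supp\beta_1\subseteq Q_2$ and $\supp\beta_2\subseteq S_2\cup U_2\subseteq M'_2$. So the pairs available to edges between $W_1$ and $W_2$ are light. A pair available to an edge of $E^*$ either joins $U_2$ to $M'_2$, or has both ends in $S_2\subseteq L'_2$. In either event it is medium.

\medskip
There are no edges inside $W_1$. So in both cases Corollary \ref{crit} gives a red $G^+$. \eop

\begin{corollary}\label{cor4}
Let $G$ run through graphs with $m\to\infty$ edges and maximum degree $o(\sqrt{m/\log m})$. Then $R(G^+,G^+)\le(4+o(1))|G^+|$. If moreover $|G|=o(m)$, then the following hold.
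\begin{itemize}
\item[\rm I)] $m\le R(G^+,G^+)\le(1+o(1))\max\{m,2\sigma(G)\}\le(2+o(1))m$.
\item[\rm II)] If $G$ is $r$-colorable, then $R(G^+,G^+)\le(\max\{1,2-4/r\}+o(1))m$.
\item[\rm III)] If $G$ is $4$-colorable, then $R(G^+,G^+)=(1+o(1))|G^+|$.
\end{itemize}
\end{corollary}

\pf The empty independent set shows that $\sigma(G)\le m$. So the first statement and I follow from Theorem \ref{main}. In a proper $r$-coloring every edge meets two classes, so some class meets at least $2m/r$ edges. Hence $\sigma(G)\le|G|+(1-2/r)m$, which gives II and III. \eop

\section{\normalsize Lower bounds for Ramsey numbers of expansions}

In this section we show that the term $\sigma(G)+\sigma(F)$ in Theorem \ref{main} is the correct one. For $D\ge0$, let
\[
\sigma_D(G)=\min\{|I|+\|G-I\| : I\subseteq V(G)\text{ spans at most $D|I|$ edges}\}.
\]
Thus $\sigma_D(G)\le\sigma_0(G)=\sigma(G)$. As in \cite{ABP,CFR}, we color triples by means of auxiliary graphs.

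\begin{lemma}\label{construction}
For every $0<\eps<1$ there is $C$ with the following property. Let $G_1$ and $G_2$ be simple graphs, let $m=\|G_1\|+\|G_2\|$ and let $D\ge C\log m$. Then
\[
R(G_1^+,G_2^+)>\sigma_D(G_1)+\sigma_D(G_2)-\eps m-D(|G_1|+|G_2|).
\]
\end{lemma}

\pf Call the colors $1$ and $2$. For $c=1,2$ put $x_c=\sigma_D(G_c)-\eps\|G_c\|-D|G_c|$. Since $x_c<\|G_c\|\le R(G_1^+,G_2^+)$, we may assume that $x_1$ and $x_2$ are both positive. Take disjoint sets $V_1$ and $V_2$ with $|V_c|=\lceil x_c\rceil\le m$. Let $\Gamma_c$ be a random graph on $V_c$ with edge probability $\eps/2$. We claim that, with positive probability, the following hold for both values of $c$.
\begin{itemize}
\item[(i)] If $I\subseteq V(G_c)$ spans more than $D|I|$ edges, then every injection from $I$ into $V_{3-c}$ maps some edge onto an edge of $\Gamma_{3-c}$.
\item[(ii)] Every injection from a subset of $V(G_c)$ into $V_c$ maps at most $\eps\|G_c\|+(D-2)|G_c|$ edges onto edges of $\Gamma_c$.
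\end{itemize}
Indeed, (i) fails with probability at most $\sum_{i\ge1}(2m^2)^ie^{-\eps Di/2}$. A binomial variable $Y$ satisfies $\Pr(Y\ge2\,\mathbb EY+t)\le e^{-t}$. So (ii) fails with probability at most $(m+1)^{|G_c|}e^{-(D-2)|G_c|}$. Both bounds are less than $1/4$ if $C$ is large. Fix $\Gamma_1$ and $\Gamma_2$ satisfying (i) and (ii).

Each triple in $V_1\cup V_2$ has at least two vertices in $V_c$ for exactly one $c$. Give the triple color $c$ if it contains an edge of $\Gamma_c$, and color $3-c$ otherwise.

Suppose that there is a copy of $G_c^+$ in color $c$. Let $I$ be the set of vertices of $G_c$ which are placed in $V_{3-c}$. All triples containing an edge of $\Gamma_{3-c}$ have color $3-c$. So, by (i), the set $I$ spans at most $D|I|$ edges, and hence $\|G_c-I\|\ge\sigma_D(G_c)-|G_c|$. Consider an edge of $G_c-I$ which is not placed on an edge of $\Gamma_c$. Its triple has color $c$, so it contains an edge of $\Gamma_c$, and therefore its third vertex lies in $V_c$. These third vertices are distinct. By (ii),
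\[
|V_c|\ge\sigma_D(G_c)-|G_c|-\eps\|G_c\|-(D-2)|G_c|=x_c+|G_c|>\lceil x_c\rceil ,
\]
a contradiction. Hence $R(G_1^+,G_2^+)>x_1+x_2$. \eop

Theorem \ref{main}, Lemma \ref{construction} and (\ref{lower}) combine to give an asymptotic formula.

\begin{theorem}\label{formula}
Let $G$ and $F$ run through simple graphs with $m=\|G\|+\|F\|\to\infty$, with $|G|+|F|=o(m/\log m)$ and with maximum degrees $o(\sqrt{m/\log m})$. Suppose that, for every fixed $C$ and $D=C\log m$, we have $\sigma_D(G)=\sigma(G)-o(m)$ and $\sigma_D(F)=\sigma(F)-o(m)$. Then
\[
R(G^+,F^+)=(1+o(1))\max\{\|G\|,\ \|F\|,\ \sigma(G)+\sigma(F)\}.
\]
\end{theorem}

The hypothesis on $\sigma_D$ says that very sparse vertex sets do not meet substantially more edges than independent sets do. We have not determined the Ramsey number in general when it fails. It holds for the usual random models.

\begin{corollary}\label{random}
Let $np/\log n\to\infty$ and $p\log n\to0$, and let $r\ge2$ be fixed. The following hold with probability tending to one.
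\begin{itemize}
\item[\rm I)] If $G$ is the random graph $G(n,p)$, then $R(G^+,G^+)=(2+o(1))\|G\|$.
\item[\rm II)] If $G$ is the random $r$-partite graph with classes of size $n$ and edge probability $p$, then $R(G^+,G^+)=(\max\{1,2-4/r\}+o(1))\|G\|$.
\end{itemize}
\end{corollary}

\pf By Chernoff's inequality, with probability tending to one, all degrees are asymptotic to their mean. In particular, the conditions on order and degree in Theorem \ref{formula} hold. For each fixed $\gamma>0$, the same inequality and a union bound show that any two disjoint sets of at least $\gamma n$ vertices are joined by at least $\gamma^2n^2p/2$ edges. In II this is claimed only for sets contained in two different classes.

Now let $I$ span $O(n\log n)=o(n^2p)$ edges. In I it follows that $|I|=o(n)$, so $I$ meets $o(\|G\|)$ edges. In II, all but $o(n)$ vertices of $I$ lie in one class, so $I$ meets at most $(2/r+o(1))\|G\|$ edges. These values are attained by the empty set and by a class, respectively. So for $D=C\log m$, both $\sigma_D(G)$ and $\sigma(G)$ equal $(1+o(1))\|G\|$ in I and $(1-2/r+o(1))\|G\|$ in II. Theorem \ref{formula} completes the proof. \eop

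Thus all the bounds in Corollary \ref{cor4} I and II are tight. For $r=5$ the Ramsey number is $(6/5+o(1))|G^+|$, so the number four in Corollary \ref{cor4} III cannot be raised.

Finally, we show that the exponent $1/2$ in the degree condition of Corollary \ref{cor4} is best possible for graphs with multiple edges. The example is an adaptation of the construction of Allen, Boyadzhiska and Pavez-Sign\'e \cite{ABP}.

\begin{proposition}\label{degree}
For every $0<\theta<1/2$ there are graphs $G$ with $m\to\infty$ edges and maximum degree $O(m^{1/2+\theta})$ such that $R(G^+,G^+)\ge m^{1+\theta/2}$.
\end{proposition}

\pf Let $t$ be large and put $q=\lceil t^{1+2\theta}\rceil$. Let $G$ be the disjoint union of a simple $K_t$ and a $K_6$ in which every edge has multiplicity $q$. Then $m=(1/2+o(1))t^2$, and the maximum degree is $5q$.

Let $\Gamma$ be a random graph on $N=\lfloor t^{2+\theta}\rfloor$ vertices with edge probability $p=10\log t/t$. We have $N^te^{-p\binom t2}\to0$, $N^6p^{15}\to0$ and $Np=o(q)$. So, with probability tending to one, $\Gamma$ has no independent set of size $t$, has no $K_6$, and has maximum degree less than $q/2$.

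Color a triple blue if it contains an edge of $\Gamma$, and red otherwise. A red $K_t^+$ would give an independent set of size $t$ in $\Gamma$. In a blue $G^+$, some pair of vertices of the $K_6$ would be a non-edge of $\Gamma$. Such a pair lies in fewer than $q$ blue triples, which is too few. Hence $R(G^+,G^+)>N\ge m^{1+\theta/2}$. \eop

\begin{thebibliography}{99}\small

\bibitem{ABP} P. Allen, S. Boyadzhiska, M. Pavez-Sign\'e, Ramsey numbers for 1-degenerate 3-graphs, preprint, 2025.

\bibitem{BE} S. A. Burr, P. Erd\H os, On the magnitude of generalized Ramsey numbers for graphs, in: Infinite and Finite Sets, Vol. 1, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975.

\bibitem{CRST} V. Chv\'atal, V. R\"odl, E. Szemer\'edi, W. T. Trotter, The Ramsey number of a graph with bounded maximum degree, J. Combin. Theory Ser. B 34 (1983), 239--243.

\bibitem{CFR} D. Conlon, J. Fox, V. R\"odl, Hedgehogs are not colour blind, J. Comb. 8 (2017), 475--485.

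\bibitem{CFS} D. Conlon, J. Fox, B. Sudakov, Ramsey numbers of sparse hypergraphs, Random Structures Algorithms 35 (2009), 1--14.

\bibitem{CFKO} O. Cooley, N. Fountoulakis, D. K\"uhn, D. Osthus, 3-uniform hypergraphs of bounded degree have linear Ramsey numbers, J. Combin. Theory Ser. B 98 (2008), 484--505.

\bibitem{DR} A. Dudek, A. Ruci\'nski, Monochromatic loose paths in multicolored $k$-uniform cliques, Discrete Math. Theor. Comput. Sci. 21(4) (2019), \#7.

\bibitem{FL} J. Fox, R. Li, On Ramsey numbers of hedgehogs, Combin. Probab. Comput. 29 (2020), 101--112.

\bibitem{FSSTZ} J. Fox, M. Sankar, M. Simkin, J. Tidor, Y. Zhou, Ramsey and Tur\'an numbers of sparse hypergraphs, arXiv:2401.00359.

\bibitem{FF} P. Frankl, Z. F\"uredi, Exact solution of some Tur\'an-type problems, J. Combin. Theory Ser. A 45 (1987), 226--262.

\bibitem{GR} A. Gy\'arf\'as, G. Raeisi, The Ramsey number of loose triangles and quadrangles in hypergraphs, Electron. J. Combin. 19(2) (2012), \#P30.

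\bibitem{GSS} A. Gy\'arf\'as, G. N. S\'ark\"ozy, E. Szemer\'edi, The Ramsey number of diamond-matchings and loose cycles in hypergraphs, Electron. J. Combin. 15 (2008), \#R126.

\bibitem{Haxell} P. Haxell, T. {\L}uczak, Y. Peng, V. R\"odl, A. Ruci\'nski, M. Simonovits, J. Skokan, The Ramsey number for hypergraph cycles I, J. Combin. Theory Ser. A 113 (2006), 67--83.

\bibitem{KMV} A. Kostochka, D. Mubayi, J. Verstra\"ete, Tur\'an problems and shadows II: trees, J. Combin. Theory Ser. B 122 (2017), 457--478.

\bibitem{Lee} C. Lee, Ramsey numbers of degenerate graphs, Ann. of Math. 185 (2017), 791--829.

\bibitem{NORS} B. Nagle, S. Olsen, V. R\"odl, M. Schacht, On the Ramsey number of sparse 3-graphs, Graphs Combin. 24 (2008), 205--228.

\bibitem{Nash} J. Nash, Non-cooperative games, Ann. of Math. 54 (1951), 286--295.

\bibitem{OS} G. R. Omidi, M. Shahsiah, Ramsey numbers of 3-uniform loose paths and loose cycles, J. Combin. Theory Ser. A 121 (2014), 64--73.

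\end{thebibliography}
\end{document}
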